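\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\def\R{\mathbb{R}}
\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}
\def\CL{\mathcal{L}}
\def\CP{\mathcal{P}}
\def\im{\operatorname{im}}
\def\rank{\operatorname{rank}}

\begin{document}

\title{Feedback Linearization without Involutivity and\\ Nonlinear Trajectory Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linearization by nonregular static feedback, that is, feedback with fewer new inputs than the system has controls. We show that an analytic control-affine system with $n$ states can be turned exactly into a chain of $n$ integrators near any equilibrium at which $\rank[B,AB]=n$. No involutivity, flatness or symmetry is required. A generic analytic control-affine system with $m$ controls is linearizable in this sense if and only if $n\le 2m$, and a generic smooth one is linearizable when $n<2m$. We determine exactly how many inputs can generically be retained, and how many prescribed outputs can be made flat. For fully nonlinear systems whose velocity sets are affine images of a fixed set $V$, linearizability is generic if and only if $V$ contains an $(n-2)$-parameter family of lines. This gives a converse to the ruled manifold criterion. The results are applied to trajectory planning for under-actuated mechanical systems and ships.
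\end{abstract}

\section{Introduction}

This paper is concerned with exact trajectory planning for control systems
\begin{equation}\label{sys}
\dot x=F(x,u),\qquad x\in\R^n,\quad u\in\R^m,\quad \rank F_u=m<n,
\end{equation}
which need not be flat and need not have any symmetry. The control-affine systems
\begin{equation}\label{aff}
\dot x=f(x)+g(x)u
\end{equation}
are the main special case. Throughout we write $k=n-m$.

Planning is elementary when a feedback and a change of state coordinates turn (\ref{sys}) into the chain $y^{(n)}=v$. There is then a local diffeomorphism $\Phi$ such that
\begin{equation}\label{formula}
x(t)=\Phi\big(y(t),\dot y(t),\dots,y^{(n-1)}(t)\big)
\end{equation}
is a trajectory for every function $y$ whose jet stays in the domain of $\Phi$. Steering reduces to polynomial interpolation.

If the feedback is required to be invertible, linearization is governed by the involutivity conditions of Jakubczyk and Respondek \cite{JR} and of Hunt, Su and Meyer \cite{HSM}. These fail for generic systems once $n>2$; see \cite{Tchon}. Flatness \cite{FLMR} enlarges the class, but it too is restrictive. By the ruled manifold criterion of Sluis \cite{Sluis} and Rouchon \cite{Rouchon}, the velocity sets of a flat system must be swept out by lines. De Don\'a, Tehseen and Vassiliou \cite{DTV} proposed to plan trajectories of a non-flat system through a linearizable system associated with it, namely a symmetry quotient. That approach has been developed in \cite{CKV,KV}. It requires a symmetry group.

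Here we look for a linear system {\it inside} (\ref{sys}). We keep all the states but use a {\it nonregular} feedback, such as $u=\alpha(x)+\gamma(x)v$ with $v$ scalar. Formula (\ref{formula}) then describes only some of the trajectories, and this is enough for planning. The problem was studied by Sun and Xia \cite{SX}. They gave some necessary conditions, some sufficient conditions based on integrable distributions, and an example which is linearizable in this sense but not by regular dynamic feedback. For a later application to chained systems see \cite{GSLS}. To our knowledge it has not been determined how large the class is. We show that in a sharply defined range it contains almost every system.

\subsection{Summary of the main contributions}

Call a system {\it $p$-linearizable} if a static feedback with $p$ new inputs and a local change of state coordinates make it a controllable linear system with $p$ independent inputs. This implies $1$-linearizability. Precise definitions, including that of {\it generic}, are in section \ref{secDef}.

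\begin{thm}\label{thmA}
Let (\ref{aff}) be analytic with $f(0)=0$, and put $A=f_x(0)$, $B=g(0)$. If $\rank[B,AB]=n$, then an analytic feedback $u=\alpha(x)+\gamma(x)v$ and an analytic change of coordinates fixing $0$ transform (\ref{aff}), near $0$, into $y^{(n)}=v$.

Conversely, if $\rank[B,AB]<n$, some quadratic system with linear approximation $(A,B)$ is not $1$-linearizable at $0$.
\end{thm}

\begin{thm}\label{thmB}
Let $1\le p\le m$.
\begin{enumerate}
\item[1)] A generic analytic system (\ref{aff}) is $p$-linearizable if and only if
$$m\ge pk+\max(0,p-k).$$
In particular, it is $1$-linearizable if and only if $n\le 2m$.
\item[2)] A generic analytic system (\ref{aff}) with $p$ prescribed outputs is $p$-linearizable with these as its linear flat outputs if and only if $m\ge p(k+1)$.
\item[3)] A generic smooth system (\ref{aff}) is $1$-linearizable if $n<2m$, and is not if $n>2m$.
\end{enumerate}
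\end{thm}

The number $2m$ counts lines: an $m$-plane contains a $(2m-2)$-parameter family of them. The same count governs fully nonlinear systems.

\begin{thm}\label{thmC}
Let $V\subset\R^n$, $n\ge2$, be semialgebraic. A generic analytic system
\begin{equation}\label{incl}
\dot x\in f(x)+g(x)V,\qquad g(x)\in GL(n,\R),
\end{equation}
is $1$-linearizable if and only if $V$ contains an $(n-2)$-parameter family of lines.
\end{thm}

In Theorems \ref{thmB} and \ref{thmC}, when the stated condition fails, the generic system has no linearization of the stated kind, even a smooth one. The positive analytic statements follow from pointwise rank conditions which can be checked on a given system (Theorems \ref{main} and \ref{multi}). All results are local. The analytic linearizations are convergent power series, and are not in general available in closed form.

The closest geometric precedent is Gromov's theory of maps tangent to a distribution \cite{PDR,CC}, developed for maps carrying one distribution into another in \cite{BD}. It treats such maps as solutions of an underdetermined system of partial differential equations, as we do. Its regularity condition would require $m\ge(p+1)k$ here, hence $2n\le 3m$ for one input, and it concerns linear velocity constraints. Our dimension-by-dimension use of the Cauchy--Kovalevskaya theorem follows the pattern of the Janet--Cartan theorem on isometric embeddings. The negative results use the standard method of counting jets.

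\subsection{Outline}

Section \ref{secDef} contains definitions and classical tools. Section \ref{secMain} proves the general linearization theorem and deduces Theorem \ref{thmA}. Section \ref{secMulti} treats several inputs and prescribed outputs. Section \ref{secSharp} proves Theorems \ref{thmB} and \ref{thmC}, and bounds what dynamic feedback could add. Section \ref{secApp} gives applications. The appendix states the construction as a procedure.

\section{Nonregular Feedback and Lines of Velocities}\label{secDef}

We work with germs, and analytic means real analytic. The {\it velocity set} of (\ref{sys}) at $x$ is the submanifold $V_x=F(x,\cdot)\subset\R^n$. For (\ref{incl}) it is $f(x)+g(x)V$. We write $W\phi$ for the derivative of a map $\phi$ along a vector field $W$.

\begin{defn}\label{defLin}
A {\it linear model} is a system $\dot z=X+\sum_{j=1}^pv_jY_j$ on $\R^n$, where $X=a+A_0z$, the $Y_j$ are independent constant vectors, and $(A_0,[Y_1\cdots Y_p])$ is controllable. A control system is {\it $p$-linearizable} at $x^0$ if there are a linear model and a local diffeomorphism $\phi$, with $\phi(0)=x^0$, such that
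\begin{equation}\label{pde}
X\phi+\sum_jv_jY_j\phi\in V_{\phi(z)}\qquad\text{for all $(z,v)$ near $0$.}
\end{equation}
An $\R^p$-valued function $h(x)$ is a {\it linear flat output} if $h\circ\phi$ is affine and if, along trajectories of the model, $z$ is a function of $h\circ\phi$ and its time derivatives.
\end{defn}

For (\ref{sys}), condition (\ref{pde}) determines a feedback $u=u(x,v)$, because $F_u$ is injective. For (\ref{aff}) this feedback is affine in $v$. By controllability, an affine change of state and input puts the model in Brunovsk\'y normal form. If $a=0$ the change is linear.

\begin{exmp}
The system $\dot x_1=u_1$, $\dot x_2=u_2$, $\dot x_3=x_2u_1$ fails the involutivity conditions. It is $1$-linearizable where $x_1x_2\ne0$, by $(x_1,x_2,x_3)=(\dot y,\ \dot y/\ddot y,\ y)$.
\end{exmp}

\begin{defn}
A property is {\it generic} in a class of germs if, for some $N$, it holds for every germ whose $N$-jet lies outside a fixed proper algebraic subset.
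\end{defn}

By (\ref{pde}), the velocity sets of a linearizable system contain line segments. This suggests the following.

\begin{defn}
A {\it ruling} of (\ref{sys}) is an analytic map $\beta(x,u,w)\ne0$, depending on parameters $w$, such that $F(x,u)+v\beta(x,u,w)\in V_x$ for all $(x,u,w,v)$ near $(x^0,u^0,w^0,0)$. At this base point we put
$$a=F,\qquad b=\beta,\qquad K=\im\beta_w .$$
\end{defn}

Let $e(x,u)$ be an analytic $k\times n$ matrix of rank $k$ with $eF_u=0$. A ruling is tangent to $V_x$, so $e\beta=0$. Since $e$ does not depend on $w$, also $e\beta_w=0$. Given $\dot u^0\in\R^m$, define at the base point
\begin{equation}\label{defA}
\CA:\im F_u\to\R^k,\qquad \CA\xi=(\dot e+eF_x)\xi,\qquad \dot e=e_xa+e_u\dot u^0 .
\end{equation}
At an equilibrium with $\dot u^0=0$ this is $eF_x$. In general it is the second block of the Kalman matrix of the variational system, taken modulo the first.

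We use three classical facts.
\begin{enumerate}
\item[(CK)] Consider an analytic system $\partial_s^{n_i}U_i=\Psi_i$ in which each $U_j$ occurs on the right only through derivatives of total order $\le n_j$ and of order $<n_j$ in $s$. For analytic Cauchy data on $s=0$ there is a unique formal solution, and it converges \cite{Petrovsky}.
\item[(P)] An analytic vector field whose linear part at a zero has distinct eigenvalues in $(-2,-1)$ is conjugate to that linear part by an analytic map tangent to the identity. This is Poincar\'e's theorem \cite{Arnold}, since such a spectrum has no resonances.
\item[(H)] If $(A,B)$ is controllable and $0\ne b\in\im B$, there is an $L$ such that $(A+BL,b)$ is controllable and $A+BL$ has any prescribed real spectrum. This is Heymann's lemma followed by pole placement \cite{Wonham}.
\end{enumerate}
By (H), a $p$-linearizable system is $1$-linearizable.

\section{Linearization without Involutivity}\label{secMain}

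\begin{thm}\label{main}
Let (\ref{sys}) be analytic and have a ruling such that $\CA(K)=\R^k$ for some $\dot u^0$. Suppose that either
\begin{enumerate}
\item[(i)] $a$ and $b$ are linearly independent, or
\item[(ii)] $a=0$ and $\dot u^0=0$.
\end{enumerate}
Then (\ref{sys}) is $1$-linearizable at $x^0$ by an analytic map $\phi$, with $d\phi(0)=I$, $X(0)=a$ and $Y=b$.
\end{thm}

Take $x^0=0$ and $u^0=0$. Restrict $w$ to a $k$-dimensional affine subspace on which $\CA\beta_w$ is invertible. We must find a linear model and functions $\phi,u,w$ of $z$ such that
\begin{equation}\label{goal}
X\phi=F(\phi,u),\qquad Y\phi=\beta(\phi,u,w).
\end{equation}
We solve the first equation on a hyperplane and propagate it along $Y$.

\subsection{Initial data}

\begin{lem}\label{initial}
There are a matrix $A_0$ and a linear function $s$ such that $(A_0,b)$ is controllable and
$$s(b)=1,\qquad s(a)=0,\qquad s\circ A_0=0,\qquad eA_0b=\CA b .$$
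Thus $X=a+A_0z$ is tangent to the level sets of $s$. On $S=\ker s$ there are analytic maps $\phi_0,u_0$ which vanish at $0$ and satisfy
$$X\phi_0=F(\phi_0,u_0),\qquad d\phi_0(0)=\text{inclusion},\qquad Xu_0(0)=\dot u^0 .$$
\end{lem}

\begin{proof}
In case (i), choose $\eta\notin\R b$ with $e\eta=\CA b$. If $\CA b\ne0$, any solution will do. If $\CA b=0$, then $m\ge2$ because $\CA\neq0$, and we take $\eta\in\im F_u$. Choose $A_1$ with $A_1b=\eta$ for which $b$ is cyclic. Choose $s$ with $s(b)=1$ and $s(a)=0$, and put $A_0=(I-bs)A_1$. This differs from $A_1$ by a feedback through $b$, so the linear conditions hold.

Let $u_0$ be linear with $du_0(a)=\dot u^0$. Let $\phi_0$ be the inclusion on a hyperplane of $S$ transverse to $a$. Extend it by solving the ordinary differential equation $X\phi_0=F(\phi_0,u_0)$.

In case (ii), put $A=F_x$ and $B=F_u$ at the origin. The hypothesis implies $\rank[B,AB]=n$. By (H), choose $A_1=A+BL$ with distinct eigenvalues in $(-2,-1)$ and with $b$ cyclic. A left eigenvector of $A_1$ cannot annihilate $b$, so there is one, $s$, with $s(b)=1$. Put $A_0=(I-bs)A_1$. Then $eA_0b=eAb=\CA b$, and $A_0=A_1$ on the invariant hyperplane $S$. By (P) there is an analytic $\psi$, tangent to the identity, with $d\psi(z)A_1z=F(\psi,L\psi)$. Take $\phi_0=\psi|_S$ and $u_0=L\phi_0$.
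\end{proof}

\subsection{The formal solution}

Use coordinates adapted to $\R^n=S\oplus\R b$, so that $Y=b=\partial_s$. Put $Z=[Y,X]=A_0b$. This is a constant vector field, and neither $X$ nor $Z$ contains $\partial_s$. Consider
\begin{equation}\label{defH}
H=e\,Z\phi-(e_xX\phi+e_uXu+eF_x)\beta ,
\end{equation}
with coefficients evaluated at $(\phi,u,w)$. Differentiating $e\beta=0$ along $X$ shows that
\begin{equation}\label{H2}
H=e\,(Z\phi+X\beta-F_x\beta).
\end{equation}
For the data of Lemma \ref{initial}, at $z=0$ and $w=w^0$, we have $H=eA_0b-\CA b=0$, and $H_w=-\CA\beta_w$ is invertible. So the equation $H=0$ defines $w$ as an analytic function of $(\phi,u,X\phi,Xu,Z\phi)$.

With this $w$, and an analytic left inverse $\Pi$ of $F_u$, consider the Cauchy problem
\begin{equation}\label{evol}
Y\phi=\beta,\qquad Yu=\Pi\,(Z\phi+X\beta-F_x\beta),\qquad (\phi,u)|_S=(\phi_0,u_0).
\end{equation}
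The right sides contain no $s$-derivatives. Hence there is a unique solution as a formal power series in $s$ whose coefficients are analytic germs on $S$. By (\ref{H2}), the vector to which $\Pi$ is applied lies in $\im F_u$. Therefore
\begin{equation}\label{compat}
F_uYu=Z\phi+X\beta-F_x\beta ,
\end{equation}
and so
$$Y\big(X\phi-F(\phi,u)\big)=X\beta+Z\phi-F_x\beta-F_uYu=0 .$$
Since $X\phi=F$ on $S$, the formal solution satisfies (\ref{goal}). It has $d\phi(0)=I$.

\subsection{Convergence}

In general $w$ depends on $Xu$, so (\ref{evol}) is of first order in $Y$ and of second order in $X$. As for the heat equation, formal solutions of such a system may diverge. Ours converges because the whole line, and not only its direction, lies in the velocity set.

\begin{lem}\label{conv}
The formal solution $(\phi,u,w)$ satisfies a system of type (CK) with orders $(m+1,m,m)$.
\end{lem}

\begin{proof}
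Write $\ell=(u,w)$, $P=\partial F/\partial\ell=(F_u,0)$ and $Q=\partial\beta/\partial\ell$. For fixed $x$ and small $v$, the map $\ell\mapsto F+v\beta$ takes values in the $m$-manifold $V_x$. Hence the pencil $P+vQ$ has rank at most $m$ for all $v$. Its rank at $v=0$ is $m$.

Fix an $m\times m$ minor which is nonzero at $v=0$, and apply Cramer's rule to the other $k$ rows. We obtain a polynomial $k\times n$ matrix $\sum_{j=0}^m e_jv^j$ which annihilates the pencil. Its coefficients are analytic in $(x,\ell)$, and $e_0$ has rank $k$. After multiplying on the left by an invertible matrix we have $e_0=e$. Thus
\begin{equation}\label{chain}
e_{j-1}Q=-e_jP\quad(1\le j\le m),\qquad e_mQ=0 .
\end{equation}

Write $\equiv$ for equality up to an analytic function of $z$ and of the following:
\begin{itemize}
\item derivatives of $\phi$ of total order $\le m+1$ and of order $\le m$ in $s$;
\item derivatives of $u$ of total order $\le m$;
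\item derivatives of $w$ of total order $\le m$ and of order $\le m-1$ in $s$.
\end{itemize}
Equation (\ref{compat}) reads
$$PY\ell-QX\ell=Z\phi+\beta_xX\phi-F_x\beta,$$
and it does not contain $Yw$. Applying $X^jY^{m-j}$, for $1\le j\le m$, gives
$$PX^jY^{m-j+1}\ell\equiv QX^{j+1}Y^{m-j}\ell .$$
Using these relations alternately with (\ref{chain}), we find
$$e\beta_uXY^mu=e_0QXY^m\ell\equiv-e_1QX^2Y^{m-1}\ell\equiv\dots\equiv(-1)^me_mQX^{m+1}\ell=0 .$$
The coefficient of $Xu$ in $H$ is $e\beta_u$. Consequently
$$0=Y^mH\equiv H_wY^mw+e\beta_uXY^mu\equiv H_wY^mw ,$$
and so $Y^mw\equiv0$.

Applying $Y^{m-1}$ to the second equation of (\ref{evol}) expresses $Y^mu$ in the form required by (CK). Substituting this into $Y^mw\equiv0$ does the same for $Y^mw$. Substituting both into $Y^{m+1}\phi=Y^m\beta$ completes the system.
\end{proof}

The Cauchy data of this system are finitely many coefficients of the formal solution, and so they are analytic. By (CK) the formal solution converges. This proves Theorem \ref{main}.\hfill$\square$

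\subsection{Control-affine systems and ruled hypersurfaces}

For (\ref{aff}) let $G=\im g$ be the control distribution.

\begin{cor}\label{corAff}
An analytic system (\ref{aff}) is $1$-linearizable at $x^0$ if, for some $u^0$,
$$G+[f+gu^0,G]=\R^n\quad\text{at }x^0 .$$
\end{cor}

\begin{proof}
The map $\beta=g(x)w$ is a ruling with $K=G$, and $\CA\xi=-e\,[f+gu^0,\xi]$ for sections $\xi$ of $G$. So $\CA(K)=\R^k$, with $\dot u^0=0$. A suitable $w^0$ gives (i) or (ii), unless $m=1$ and $0\ne a\in G$. In that case the hypothesis does not depend on $u^0$, and we change $u^0$ to make $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first statement is the case $a=0$ of the corollary.

For the second, choose a covector $\lambda\ne0$ with $\lambda B=\lambda AB=0$, and a vector $c$ with $\lambda c=1$. Consider $\dot x=Ax+Bu+|x|^2c$. A linearization would give vector fields $X\in f+G$ and $Y\in G$ on the state space, with $Y(0)\ne0$ and $[Y,[Y,X]]=0$. But $Y(\lambda x)=Y(\lambda Ax)=0$, so
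$$[Y,[Y,X]](\lambda x)=YY(\lambda Ax+|x|^2)=YY|x|^2 .$$
At the origin this equals $2|Y(0)|^2\neq0$.
\end{proof}

When $n=m+1$, the ruled manifold criterion becomes a sufficient condition, provided the ruling is not developable.

\begin{cor}\label{corRuled}
Let (\ref{sys}) be analytic with $n=m+1$. Suppose its velocity hypersurfaces are ruled by lines with analytic direction $b(x,u)$. If at the base point $a$ and $b$ are independent, and $b$ is not in the kernel of the second fundamental form, then (\ref{sys}) is $1$-linearizable.
\end{cor}

\begin{proof}
Take $\beta=wb$ and $w^0=1$. Up to sign, $(e_u\dot u^0)b$ is the second fundamental form evaluated on $F_u\dot u^0$ and $b$. Hence $\CA b\ne0$ for a suitable $\dot u^0$.
\end{proof}

\section{Several Inputs. Prescribed Outputs.}\label{secMulti}

It is pointed out in \cite{DTV} that a linearization may be of little use when the variables to be planned are not its flat outputs. For control-affine systems we now show that the outputs can be fixed in advance.

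Let $\omega$ be an $\R^k$-valued $1$-form with kernel $G$. On space-time, (\ref{aff}) is the Pfaffian system $\vartheta=\omega-\omega(f)\,dt$. Put $\Omega=d\vartheta$. For a velocity $a\in f+G$, formula (\ref{defA}) with $e=\omega$ becomes $\CA=\Omega(\partial_t+a,\cdot)$.

If an output $h:\R^n\to\R^p$ is prescribed, we assume that $dh(G)=\R^p$ and put $G_h=G\cap\ker dh$. If none is prescribed, we put $G_h=G$, and all conditions below that involve $h$ are to be omitted.

\begin{thm}\label{multi}
Let (\ref{aff}) and $h$ be analytic. Suppose that at $x^0$ there are linearly independent vectors $a\in f+G$ and $\xi_1,\dots,\xi_p\in G$ such that
\begin{enumerate}
\item[1)] $\Omega(\xi_i,\xi_j)=0$ for all $i,j$, and $\CA\xi_1\ne0$;
\item[2)] the map $\xi\mapsto\big(\CA\xi,\Omega(\xi_1,\xi),\dots,\Omega(\xi_{p-1},\xi)\big)$ sends $G_h$ onto $(\R^k)^p$;
\item[3)] $dh(\xi_1)=0$, and $dh(\xi_2),\dots,dh(\xi_p)$ are independent.
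\end{enumerate}
Then (\ref{aff}) is analytically $p$-linearizable at $x^0$, with $h$ as a linear flat output.
\end{thm}

\begin{proof}
Take $x^0=0$ and $h(0)=0$, and use coordinates in which $h$ is linear.

{\it The model.} Put $\eta_1=\xi_1$ and choose $\eta_2$ with $\omega\eta_2=\CA\xi_1$. Then $\eta_2\notin G$, so we can complete to a basis
$$\eta_1,\dots,\eta_{n-p+1},\ \xi_2,\dots,\xi_p .$$
If $h$ is prescribed, we arrange that $\eta_1,\dots,\eta_{n-p}$ span $\ker dh$. This is possible by 3) and because $dh(G)=\R^p$. Define $A_1$ by
$$A_1\eta_i=\eta_{i+1}\ \ (i\le n-p),\qquad A_1\eta_{n-p+1}=0,$$
and by choosing $A_1\xi_j$ with $\omega A_1\xi_j=\CA\xi_j$ for $j\ge2$.

The model $\dot z=a+A_1z+\sum v_j\xi_j$ is controllable. In the coordinates $z_i,y_j$ of our basis it contains the equations
$$\dot z_{i+1}=z_i+(\text{an affine function of }y_2,\dots,y_p),\qquad 1\le i\le n-p .$$
So $(z_{n-p+1},y_2,\dots,y_p)$ is a flat output. The output $h$ is an invertible linear function of it.

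Choose linear functions $s_j$ with $s_j(\xi_i)=\delta_{ij}$ and $s_j(a)=0$. Replace $A_1$ by $A_0=(I-\sum\xi_js_j)A_1$, which amounts to a feedback. Then $X=a+A_0z$ and $Z_j=[Y_j,X]=A_0\xi_j$ annihilate all the $s_i$, where $Y_j=\xi_j=\partial/\partial s_j$. Also $\omega Z_j=\CA\xi_j$ at the origin.

{\it The map.} Let $S_j=\{s_{j+1}=\dots=s_p=0\}$. By induction on $j$ we construct an analytic $\phi$ on $S_j$, tangent to the inclusion at $0$, such that
\begin{equation}\label{ind}
\vartheta(\partial_t+X\phi)=0,\qquad\omega(Y_i\phi)=0\ \ (i\le j),\qquad h\circ\phi=h .
\end{equation}

For $j=0$, take the inclusion on a hyperplane of $S_0$ transverse to $a$, and solve $X\phi=f(\phi)+g(\phi)u$. Here $u(z,\phi)$ is an analytic solution of $dh(f+gu)=dh(X)$ which gives the velocity $a$ at the origin.

For $j\ge1$, consider the following linear equations for a vector $\xi$ at the point $\phi$:
\begin{gather*}
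\omega\xi=0,\qquad dh(\xi)=dh(\xi_j),\\
\Omega(\partial_t+X\phi,\xi)=\omega(Z_j\phi),\qquad\Omega(Y_i\phi,\xi)=0\ \ (i<j).
\end{gather*}
At the origin they are independent, by 2), and $\xi_j$ solves them. So they have a solution $\xi$ which depends analytically on $\phi$, $X\phi$, $Z_j\phi$ and the $Y_i\phi$ with $i<j$, and which equals $\xi_j$ at the origin. Extend $\phi$ from $S_{j-1}$ to $S_j$ by solving $Y_j\phi=\xi$, using (CK).

Let $\theta$ be the pullback of $\vartheta$ to $\R\times S_j$. Since $\theta(Y_j)=0$, for every vector field $W$ we have
$$Y_j\big(\theta(W)\big)=d\theta(Y_j,W)+\theta([Y_j,W]).$$
By the choice of $\xi$, the right side vanishes for $W=\partial_t+X$ and for $W=Y_i$, $i<j$. Also $Y_j(h\circ\phi-h)=0$. So (\ref{ind}) propagates from $S_{j-1}$ to $S_j$. For $j=p$ it gives (\ref{pde}).
\end{proof}

\section{Sharp Thresholds}\label{secSharp}

Let $J_N=\binom{n+N}{n}$ be the dimension of the space of $N$-jets of a function of $n$ variables. Note that $J_{N+1}/J_N\to1$. We use freely the dimension theory of semialgebraic sets \cite{BCR}. In particular, such a set has the same dimension as its Zariski closure.

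\subsection{Counting lines}

For $V\subset\R^n$ put
$$\CL=\{(c_0,c_1):\ c_1\ne0,\ \ c_0+vc_1\in V\ \text{for all small }v\}.$$
This set is semialgebraic when $V$ is. Each line has a two-parameter family of affine parametrizations. Accordingly, the condition in Theorem \ref{thmC} means that $\dim\CL\ge n$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose $\dim\CL\ge n$. Choose a point of $\CL$ near which the following hold: $\CL$ is an analytic manifold of dimension $\dim\CL$, the map $c_0$ has constant rank $m$, and the range of admissible $v$ contains a fixed interval about $0$. If $m=n$ then $V$ has interior, and a translation satisfies (\ref{pde}).

Otherwise take coordinates $(u,w)$ on $\CL$ in which $c_0=c_0(u)$ is an immersion. The flow $(c_0,c_1)\mapsto(c_0+vc_1,c_1)$ locally preserves $\CL$. Hence $\beta=gc_1(u,w)$ is a ruling of $F=f+gc_0(u)$, and $\dim K=\dim\CL-m\ge k$. The matrix $f_x(x^0)$ enters $\CA$ only through the term $ef_x$, so $\CA(K)=\R^k$ generically. For generic $f(x^0)$ the vectors $a,b$ are independent. Theorem \ref{main} now applies.

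Suppose $\dim\CL<n$, and let a smooth germ be $1$-linearizable. Then there is a smooth map $(c_0,c_1)$ from the state space to $\CL$ such that
\begin{equation}\label{count}
f+gc_0=\phi_*X,\qquad gc_1=\phi_*Y .
\end{equation}
Partition $\CL$ into finitely many semialgebraic analytic manifolds. Assume first that the map takes values in one of them. The model, the $(N+1)$-jet of $\phi$ and the $N$-jet of $(c_0,c_1)$ then range over a semialgebraic set of dimension at most
$$nJ_{N+1}+(n-1)J_N+O(1).$$
Once they are fixed, (\ref{count}) imposes $2nJ_N$ independent affine conditions on the $N$-jet of $(f,g)$, because $c_1\ne0$. For large $N$, that jet therefore lies in a fixed proper algebraic set.

In general the assumption holds near each point of a dense open set. So the jets at those points lie in the algebraic set, and by continuity so does the jet at $x^0$.
\end{proof}

\subsection{Analytic control-affine systems}

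After reordering coordinates, $x=(x',x'')\in\R^m\times\R^k$, we may write
\begin{equation}\label{graph}
\vartheta=dx''-\Gamma_0(x)\,dt-\sum_{i=1}^m\Gamma_i(x)\,dx'_i .
\end{equation}
If an output is prescribed, we choose coordinates with $h=(x'_1,\dots,x'_p)$. Genericity in Theorem \ref{thmB} refers to the functions $\Gamma_0,\dots,\Gamma_m$.

We identify $\ker\vartheta$ with $\R\times\R^m$ by means of $(dt,dx')$. The restriction of $\Omega$ to $\ker\vartheta$ at $x^0$ is a polynomial function of the $1$-jet, and every skew $\R^k$-valued form occurs. We fix the velocity $a=(0,\Gamma_0(x^0))$. Generically $a\notin G$.

\begin{proof}[Proof of Theorem \ref{thmB}, items 1) and 2)]
{\it Sufficiency.} Choose independent $\xi_1,\dots,\xi_p\in G$ satisfying 3) of Theorem \ref{multi}, and let $\Xi$ be their span. In both items the stated inequality gives
$$\dim G_h\ge pk,\qquad\dim G_h/(\Xi\cap G_h)\ge(p-1)k .$$
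So there is a map $(\CB_1,\dots,\CB_{p-1}):G\to(\R^k)^{p-1}$ which vanishes on $\Xi$ and is surjective on $G_h$. Its kernel in $G_h$ contains $\xi_1$ and has dimension at least $k$. Choose $\CA$ surjective on that kernel, with $\CA\xi_1\ne0$. There is a skew form $\Omega^0$ with $\Omega^0(\partial_t+a,\cdot)=\CA$ and $\Omega^0(\xi_i,\cdot)=\CB_i$ on $G$. It satisfies the hypotheses of Theorem \ref{multi}.

For a general $\Omega$, keep $\xi_1$. For $j=2,\dots,p$ in turn, add to $\xi_j$ the vector of least norm in $G_h$ which restores the equations $\Omega(\xi_i,\xi_j)=0$, $i<j$. By 2), the new vectors are rational functions of $\Omega$, defined at $\Omega^0$. The remaining hypotheses assert that certain minors do not vanish. They hold at $\Omega^0$, and hence generically.

{\it Necessity.} Fix a model and the $(N+1)$-jet of $\phi$. The equations
$$\vartheta(\partial_t+\phi_*X)=0,\qquad\omega(\phi_*Y_j)=0$$
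can hold only if these $p+1$ vectors have independent projections to $(t,x')$. They then impose $k(p+1)J_N$ independent conditions on the $N$-jet of (\ref{graph}).

The fixed data depend on $nJ_{N+1}+O(1)$ parameters. If $h\circ\phi$ must be affine, they depend on only $(n-p)J_{N+1}+O(1)$. So the generic germ is not linearizable in item 1) if $k(p+1)>n$, and in item 2) if $k(p+1)>n-p$. These inequalities say that $m<pk$ and $m<p(k+1)$, respectively.

Finally, the fields $\phi_*Y_j$ span $\ker d\psi$ for a submersion $\psi$ to $\R^{n-p}$. The inclusion $\ker d\psi\subset G$ imposes $kpJ_N$ conditions, while the jet of $\psi$ has $(n-p)J_{N+1}$ parameters. (This is Gromov's count for horizontal submanifolds \cite{CC}.) So the generic germ is not $p$-linearizable if $kp>n-p$, that is, if $m<pk+p-k$.
\end{proof}

The necessity argument applies to smooth systems and smooth $\phi$. It therefore proves the second half of item 3).

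\subsection{Smooth control-affine systems}

We use Hamilton's form of the Nash--Moser theorem \cite[Theorem III.1.1.3]{Hamilton}: a smooth tame map between tame spaces whose derivative has a smooth tame family of right inverses has a local smooth tame right inverse through each point. Bhowmick \cite{Bhowmick} applied this theorem to horizontal discs outside Gromov's regular range. Here the spare control is used, through pole placement, to make the linearized problem hyperbolic.

\begin{proof}[Proof of Theorem \ref{thmB}, item 3)]
Let $m>k$. Let $b$ be the first basis vector of $G\cong\R^m$, and put $\CB=\Omega(b,\cdot)|_G$. Generically $\CA b\ne0$, and every nonzero complex combination of $\CA$ and $\CB$ has rank $k$. Indeed, these conditions are Zariski open, and they hold for
$$\CA c=(c_1,\dots,c_k),\qquad \CB c=(c_2,\dots,c_{k+1}).$$

The right inverses of $\CA$ are the maps $R=R_0+ML$, where the columns of $M$ span $\ker\CA$ and $L$ is arbitrary. The rank condition is the Hautus test for the pair $(\CB R_0,\CB M)$. So we can choose $R$ such that $\CB R$ has distinct real eigenvalues. Extend $R$ to a smooth family of maps $R(x):\R^k\to G_x$, and let $\sigma(x)$ be a smooth right inverse of $\omega$.

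Every step in the proof of Theorem \ref{multi}, with $p=1$, makes sense for formal power series. By Borel's lemma we obtain a model and a smooth $\phi^0$, with $\phi^0(0)=x^0$ and $d\phi^0(0)=I$, for which
$$\CP(\phi)=\big(\vartheta(\partial_t+X\phi),\ \omega(Y\phi)\big)$$
vanishes to infinite order at $0$. We consider $\CP$ on smooth maps near $\phi^0$ defined on a small closed ball.

The derivative of $\CP$ at $\phi$, in the direction $\delta=\sigma q+Rr$, is
$$\big(Xq-\Omega(\partial_t+X\phi,\delta),\ \ Yq-\Omega(Y\phi,\delta)\big).$$
Set this equal to a given pair of functions. The first equation determines $r$ algebraically from $q$ and $Xq$. The second becomes
$$Yq-\Lambda Xq+Cq=\rho ,$$
where $\rho$ is known, $\Lambda$ and $C$ are smooth functions of $z$ and the $1$-jet of $\phi$, and $\Lambda$ is close to $\CB R$. The eigenvalues of $\Lambda$ are real and simple, so it can be diagonalized smoothly. We arrive at transport equations
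$$\partial_s\tilde q_i-\lambda_iX\tilde q_i+(\tilde C\tilde q)_i=\tilde\rho_i .$$

Extend the coefficients $\mathsf c$ and the right side to compactly supported functions on $\R^n$, by a linear operator bounded in each $C^l$ norm. Solve with zero data on $s=0$, and restrict to the ball. Integration along characteristics, Gronwall's lemma and interpolation give the usual estimates
$$\|\tilde q\|_l\le C_l\big(\|\tilde\rho\|_l+\|\mathsf c\|_l\|\tilde\rho\|_1\big),\qquad l\ge1,$$
for $\mathsf c$ bounded in $C^1$. Derivatives of the solution with respect to $\mathsf c$ solve systems of the same kind. We have thus obtained a smooth tame family of right inverses. So $\CP$ has a smooth local right inverse through $\phi^0$.

Cut off $\CP(\phi^0)$ so that it vanishes for $|z|\le\varepsilon$. This changes it by $O(\varepsilon^N)$ in every $C^l$ norm, for all $N$. Applying the right inverse gives a map $\phi$ with $\CP(\phi)=0$ for $|z|\le\varepsilon$ and with $\|\phi-\phi^0\|_1=O(\varepsilon^2)$. For small $\varepsilon$, this map sends the $\varepsilon$-ball diffeomorphically onto a neighbourhood of $x^0$.
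\end{proof}

\subsection{Dynamic feedback}

Dynamic or time-varying feedback cannot extend the range $n\le2m$ by more than a constant factor.

\begin{prop}
Let $n\ge5m-1$. Near the base point of a generic smooth system (\ref{aff}), every smooth formula $x=\Phi(t,y,\dots,y^{(r)})$ which yields a trajectory for every scalar function $y$ with jet in its domain is locally a function of $t$ alone.
\end{prop}

\begin{proof}
Otherwise, after shrinking the domain and lowering $r$, we have $Y\Phi\ne0$ for $Y=\partial/\partial y^{(r)}$. Let $X=\partial_t+\sum_{i<r}y^{(i+1)}\partial/\partial y^{(i)}$. Then $X\Phi=f+gu$ and $Y\Phi=gw$ with $w\neq0$. Write $a=f+gu$ and $b=gw$, where $u,w$ are frozen when brackets are taken. Applying $[Y,[Y,X]]=0$ to $\Phi$ gives
$$[b,[b,a]]\in G+[a,G]+[b,G].$$
The right side has dimension at most $3m-1$ and depends only on the $1$-jet of the system. The left side is a surjective affine function of the second derivatives of $f$. So each $(u,[w])$ imposes at least $n-3m+1\ge2m$ conditions on the $2$-jet. As $(u,[w])$ has only $2m-1$ parameters, a generic $2$-jet admits no solution.
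\end{proof}

We do not settle the generic dynamic problem for $2m<n<5m-1$, nor the generic smooth static problem for $n=2m$.

\section{Application: Trajectory Planning for Under-Actuated Systems}\label{secApp}

Under the hypothesis of Theorem \ref{thmA}, fix a time $T>0$. Any two states close enough to the equilibrium are joined in time $T$ by the trajectory (\ref{formula}), where $y$ is the Hermite interpolant of degree at most $2n-1$. Under the hypotheses of Theorem \ref{multi}, the output $h$ follows exactly any reference curve whose jet stays in the domain of the linearization. The state and the controls are fixed functions of that jet, so there are no internal dynamics to integrate.

\subsection{Kinematic systems with symmetry}

Let $\omega$ be an analytic connection on a principal bundle with a $k$-dimensional group and an $m$-dimensional shape space. Its horizontal curves form a driftless system, and $\Omega|_G$ is the curvature. By Corollary \ref{corAff}, the system is $1$-linearizable wherever $\Omega(a,\cdot)$ maps $G$ onto the Lie algebra for some horizontal $a$. For generic curvature this holds as soon as $m>k$. For a free-floating robot with zero angular momentum, the count asks for four joints. Shape and attitude are then both given by (\ref{formula}), and no reconstruction equation of Lie type remains to be solved.

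\subsection{Mechanical systems}

Consider an analytic mechanical system with $d$ degrees of freedom, Levi-Civita connection $\nabla$ and potential $U$. Suppose the controlled accelerations span $\ker\alpha$, where $\alpha$ is an $\R^\kappa$-valued $1$-form of rank $\kappa$. Put $T(c,c')=(\nabla_c\alpha)(c')$. The motions are the solutions of
$$\alpha(\dot q)=\pi,\qquad\dot\pi=T(\dot q,\dot q)-\alpha(\operatorname{grad}U).$$
This is a system (\ref{sys}) with state $(q,\pi)$ and $k=2\kappa$, quadratic in its controls.

Each $c\in\ker\alpha$ with $T(c,c)=0$ gives a line of velocities, with direction $\big(c,\ T(\dot q,c)+T(c,\dot q)\big)$. Suppose that $c\mapsto T(c,c)$ has a regular zero on $\ker\alpha$. Then these lines form a ruling with $\dim K=d-2\kappa$. On $K$, formula (\ref{defA}) gives
$$\CA=\big(2T(\dot q,c),\ \ -\alpha(\nabla_c\operatorname{grad}U)+\cdots\big),$$
where the omitted terms contain no second derivatives of $U$.

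Let $\alpha(\dot q)\ne0$ and $d\ge4\kappa$. Then $\CA|_K$ is surjective for generic values of $T(\dot q,\cdot)$ and of the Hessian of $U$, and case (i) of Theorem \ref{main} applies. For one unactuated direction, the requirements are four degrees of freedom and an indefinite form $T(c,c)$ on $\ker\alpha$.

\subsection{The under-actuated ship}

Take the ship model of \cite{DTV}, with its linear sway damping replaced by an arbitrary analytic function $D$:
\begin{gather*}
\dot x=u_1\cos\theta-z\sin\theta,\qquad\dot y=u_1\sin\theta+z\cos\theta,\\
\dot\theta=u_2,\qquad\dot z=-\gamma u_1u_2-D(u_1,z),\qquad\gamma\ne0 .
\end{gather*}
The quotient by translations in $x$ has states $(y,\theta,z)$. It is ruled in the direction $b=(0,1,-\gamma u_1)$. Where $\sin\theta\neq0$ we have
$$e=\Big(\frac{\gamma u_2+D_{u_1}}{\sin\theta},\ \gamma u_1,\ 1\Big),\qquad(e_u\dot u)\,b=\gamma\dot u_1 .$$
By Corollary \ref{corRuled}, the quotient is $1$-linearizable wherever $\dot y\sin\theta\ne0$, for every damping law. The coordinate $x$ is recovered by one quadrature.

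\section{Appendix}

In the setting of Theorem \ref{thmA} the constraint (\ref{defH}) is linear in $w$, and the construction takes the following form.

\begin{center}{\bf Procedure Chain}\end{center}
\begin{enumerate}
\item[]{\tt INPUT:} An analytic system (\ref{aff}) with $f(0)=0$ and $\rank[B,AB]=n$.
\item[a)] Choose $b=Bw^0\ne0$. Choose $L$ such that $A_1=A+BL$ has $b$ as a cyclic vector and has distinct eigenvalues in $(-2,-1)$.
\item[b)] Take a left eigenvector $s$ of $A_1$ with $s(b)=1$. Put $A_0=(I-bs)A_1$, $X=A_0z$ and $Z=A_0b$.
\item[c)] On $s=0$, let $\phi$ be the Poincar\'e linearization of $f+gLx$.
\item[d)] Let $w$ range over a $k$-dimensional affine space through $w^0$ on which $w\mapsto\omega ABw$ is bijective. Solve $\Omega(\partial_t+X\phi,\,gw)=\omega(Z\phi)$ for $w$.
\item[e)] Solve $\partial_s\phi=g(\phi)w$ in powers of $s$. Each Taylor coefficient in steps c)--e) is found by linear algebra.
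\item[f)] Put $(A_0,b)$ in Brunovsk\'y normal form.
\item[]{\tt OUTPUT:} A convergent series $\Phi$ for which (\ref{formula}) is a trajectory whenever the jet of $y$ is small.
\end{enumerate}

\end{document}
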